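\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A nuclear Fr\'echet space without frequently hypercyclic operators or semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of frequently hypercyclic operators and $C_0$-semigroups on nuclear Fr\'echet spaces is investigated. An infinite-dimensional complex nuclear Fr\'echet space is constructed on which every operator is a multiple of the identity plus an operator with compact square. No operator and no $C_0$-semigroup on this space is frequently hypercyclic or chaotic, which solves a problem of Bonet in the negative. The space is also shown to be indecomposable, and every operator on it has a non-trivial closed invariant subspace.
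\end{abstract}

\section{Introduction and preliminaries}

An operator $T$ on a separable Fr\'echet space $X$ is \emph{hypercyclic} if the orbit $\{T^nx: n\in\N\}$ of some vector $x$ is dense, and \emph{chaotic} if in addition its periodic points are dense. Here and below, all spaces are complex and all operators are linear and continuous. The monograph \cite{GEP} is a general reference for these notions.

Bayart and Grivaux \cite{BG} strengthened hypercyclicity by prescribing how much time the orbit spends in each open set. They call $T$ \emph{frequently hypercyclic} if, for some $x\in X$,
\[
\liminf_{N\to\infty}\#\{n\le N: T^nx\in U\}/N>0
\]
whenever $U\subseteq X$ is open and non-empty. With $\limsup$ in place of $\liminf$ one obtains the weaker notion of \emph{$\mathcal U$-frequent hypercyclicity} \cite{Shk}. All four notions have counterparts for a $C_0$-semigroup $(T_t)_{t\ge0}$, in which the number of visits is replaced by the Lebesgue measure $\mu(\{t\le N: T_tx\in U\})$; see \cite{BaGr}. By a theorem of Conejero, M\"uller and Peris \cite{CMP}, if a $C_0$-semigroup on a Fr\'echet space is hypercyclic, then so is each operator $T_t$, $t>0$.

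On classical spaces the basic examples are well understood. Bayart and Ruzsa \cite{BR} determined the frequently hypercyclic weighted shifts on $\ell_p$ and $c_0$, and Mangino and Murillo-Arcila \cite{MM} obtained the corresponding results for translation semigroups on weighted function spaces. For instance, on an $L_p$-space with an admissible weight the translation semigroup is frequently hypercyclic exactly when it is chaotic, and this happens exactly when the weight is integrable. A general space has no shifts or translations, and the first question is then whether it carries such dynamics at all.

For hypercyclicity there is no obstruction. Every separable infinite-dimensional Fr\'echet space carries a hypercyclic operator, by the work of Ansari \cite{An}, Bernal-Gonz\'alez \cite{Be} and Bonet and Peris \cite{BP}. On the other hand, some separable infinite-dimensional Banach spaces carry no chaotic operator, as shown by Bonet, Mart\'{\i}nez-Gim\'enez and Peris \cite{BMP}, and no frequently hypercyclic operator, as shown by Shkarin \cite{Shk}. These examples come from the spaces with few operators of Gowers and Maurey \cite{GM}; the extreme case is the scalar-plus-compact space of Argyros and Haydon \cite{AH}.

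Such examples depend on an exotic Banach space geometry, whereas the topology of a nuclear space is given by Hilbertian seminorms. Bonet raised the problem whether every infinite-dimensional nuclear Fr\'echet space carries a chaotic operator (see \cite{Bo,DFGP}). The closest result is due to de la Rosa, Frerick, Grivaux and Peris \cite{DFGP}. They found an operator which is both chaotic and frequently hypercyclic on every Fr\'echet space with an unconditional basis, hence on every nuclear Fr\'echet space with a basis, and they also treated unconditional decompositions and $C_0$-semigroups. As far as we know, the general problem has remained open, both for chaos and for frequent hypercyclicity.

We now fix some notation. We denote by $s$ the nuclear Fr\'echet space of rapidly decreasing sequences, with the norms
\[
|x|_k=\sup_{r\in\N}r^k|x_r|,\quad\ k=0,1,2,\ldots,
\]
and the coordinate functionals $e_r^*(x)=x_r$. For a seminorm $p$ and a linear functional $f$ we put
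\[
p^*(f)=\sup\{|f(x)|: p(x)\le1\}\in[0,\infty],
\]
and we call $f$ \emph{$p$-bounded} if $p^*(f)<\infty$. When we say that all members of a family are $p$-bounded, no common bound is implied. If $Q:G\to F$ is a surjective operator between Fr\'echet spaces and $\pi$ is a continuous seminorm on $G$, then $\bar\pi(x)=\inf\{\pi(g):Qg=x\}$ is a continuous seminorm on $F$, and $\bar\pi^*(f)=\pi^*(fQ)$ for $f\in F'$.

An operator is \emph{compact} if it maps some neighbourhood of $0$ to a relatively compact set. In a nuclear Fr\'echet space every bounded set is relatively compact. We shall use three further classical facts; see \cite{MV} for the first two and \cite[Ch.~II, \S3.5]{Bou} for the third.

\begin{itemize}
\item[(F1)] Let $p$ be a continuous norm on a nuclear Fr\'echet space $F$, let $F_p$ be the completion of $(F,p)$ and let $d\in\N$. Then there are $z_n\in F_p$ with $p(z_n)=O(n^{-d})$ whose closed absolutely convex hull in $F_p$ contains a neighbourhood of $0$ of $F$. (Take the Schmidt expansion of a product of sufficiently many Hilbert--Schmidt linking maps.)
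\item[(F2)] (Eidelheit's theorem) Let $G$ be a Fr\'echet space and let $q_n\in G'$, $n\in\N$, be linearly independent. Assume that, for each continuous seminorm $\pi$, the $\pi$-bounded elements of $\spn\{q_n:n\in\N\}$ form a finite-dimensional space. Then $g\mapsto(q_n(g))_n$ maps $G$ onto $\C^\N$. Consequently, every element of $G'$ vanishing on $\bigcap_n\ker q_n$ is a finite linear combination of the $q_n$.
\item[(F3)] (Mittag-Leffler theorem) If $F_1\supseteq F_2\supseteq\cdots$ are Fr\'echet spaces with continuous and dense inclusions, then $\bigcap_iF_i$ is dense in each $F_i$.
\end{itemize}

In this paper we construct an infinite-dimensional nuclear Fr\'echet space $E$ such that for every operator $T$ on $E$ there is a scalar $\lambda$ for which $(T-\lambda I)^2$ is compact. We deduce that $E$ carries no frequently hypercyclic and no chaotic operator or $C_0$-semigroup. These are Theorems \ref{few} and \ref{dyn} of the last section. The space $E$ is the intersection of a decreasing sequence of dense subspaces of $s$, each obtained from its predecessor by Theorem \ref{step}. The device used there, of making functionals of higher and higher order continuous for one fixed norm, is related to the nuclear Fr\'echet spaces without the bounded approximation property of Dubinsky \cite{Du} and Vogt \cite{Vo}. The passage from few operators to dynamics follows \cite{BMP,Shk}.

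\section{Dense nuclear subspaces of $s$}

By a theorem of Wagner \cite{Wa}, every nuclear Fr\'echet space is a quotient of a nuclear K\"othe space. We begin with a version in which only compact operators can be lifted through the quotient map.

\begin{prop}\label{cover}
Let $F$ be an infinite-dimensional nuclear Fr\'echet space with a continuous norm. Then there are weights $0<a_1\le a_2\le\cdots$ on $\N^2$ such that the K\"othe space
\[
G=\Bigl\{g\in\C^{\N^2}: \norm{g}_l=\sum_{k,n}|g_{k,n}|\,a_l(k,n)<\infty\ \text{for all}\ l\Bigr\}
\]
is nuclear, and a surjective operator $Q:G\to F$ such that $QB$ is compact for every operator $B:F\to G$. Moreover, $\ker Q$ is infinite-dimensional.
\end{prop}

\begin{proof}
Let $p$ be a continuous norm on $F$, $d\in\N$ and $\varepsilon>0$. We first show that there are $x_n\in F$ with $p(x_n)\le\varepsilon n^{-d}$ whose closed absolutely convex hull \emph{in $F$} is a neighbourhood of $0$.

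Apply (F1) with the exponent $2d$ to get a sequence $(z_n)$ and a neighbourhood $V$. By telescoping, we can write $z_n=\sum_{t\ge1}2^{-t}z_{n,t}$ in $F_p$, with $z_{n,t}\in F$ and $p(z_{n,t})\le C2^{-t}n^{-2d}$. Let $(v_t)$ be a sequence in $V$ which is dense in $V$ for the topology of $F$. Choose finite absolutely convex combinations $w_t$ of the vectors $z_{n,t'}$ with $p(v_t-w_t)\le2^{-t}$. The family formed by all $z_{n,t}$ and all $v_t-w_t$ satisfies $\sum p(x)^{1/d}<\infty$. Its absolutely convex hull contains every $v_t/2$, so the closure of this hull contains $V/2$. If we list the non-zero members by non-increasing norm, the $n$th one has norm $O(n^{-d})$. It remains to multiply them by a small constant.

Now fix an increasing fundamental sequence $(p_l)$ of norms on $F$, with unit balls $V_l$, such that $V_{l+1}$ is precompact for $p_l$. For each $k$ choose a sequence $(x_{k,n})_n$ whose closed absolutely convex hull is a neighbourhood of $0$, with
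\[
p_k(x_{k,n})\le(kn)^{-2k}.
\]
Put $\varepsilon_{k,n}=2^{-n}/(1+p_n(x_{k,n}))$. There is a finite set $D_{k,n}\subseteq F$ such that $V_{m+1}\subseteq D_{k,n}+\varepsilon_{k,n}V_m$ for all $m\le n$. With $b_{k,n}=1+\max_{x\in D_{k,n}}p_n(x)/\varepsilon_{k,n}$ we obtain
\begin{equation}\label{interp}
p_{m+1}^*(f)\le\varepsilon_{k,n}\bigl(p_m^*(f)+b_{k,n}\,p_n^*(f)\bigr),\quad\ f\in F',\ m\le n.
\end{equation}
Define
\[
a_l(k,n)=\begin{cases}
(kn)^{2(l-k)} &\text{if $l\le k$,}\\
(kn)^{2(l-k)}\,b_{k,n}\,(1+p_l(x_{k,n})) &\text{if $l>k$.}
\end{cases}
\]
Since $a_{l+1}(k,n)\ge(kn)^2a_l(k,n)$, the space $G$ is nuclear by the Grothendieck--Pietsch criterion. We have $p_l(x_{k,n})\le a_l(k,n)$ for all $l$, and even
\begin{equation}\label{front}
p_l(x_{k,n})\le a_1(k,n)\quad\ \text{if}\ l\le k.
\end{equation}
Thus $Qg=\sum_{k,n}g_{k,n}x_{k,n}$ defines an operator from $G$ to $F$. As $a_k(k,n)=1$, the image of the unit ball of $\norm{\cdot}_k$ contains $x_{k,n}$ for every $n$, so its closure is a neighbourhood of $0$. This holds for every $k$, hence $Q$ is surjective by the Banach--Schauder lemma.

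Let $B:F\to G$ be an operator and write $Bx=(f_{k,n}(x))_{k,n}$. Choose $m$ and $C$ with $\norm{Bx}_1\le Cp_m(x)$; then $p_m^*(f_{k,n})\le C(kn)^{2k}$. For fixed $k$, the continuity of $x\mapsto\norm{Bx}_{k+1}$ gives a constant $C_k$ such that $p_n^*(f_{k,n})\le C_k/b_{k,n}$ for all large $n$. Therefore, by \eqref{interp}, for fixed $k,l$ and all large $n$,
\[
p_{m+1}^*(f_{k,n})\,p_l(x_{k,n})\le2^{-n}\bigl(C(kn)^{2k}+C_k\bigr).
\]
The left-hand side is finite for every $n$, so it is summable over $n$. Using \eqref{front} for the terms with $k\ge l$, we get
\[
p_l(QBx)\le\norm{Bx}_1+\sum_{k<l}\sum_n|f_{k,n}(x)|\,p_l(x_{k,n})\le C_l'\,p_{m+1}(x)
\]
for every $l$. Thus $QB(V_{m+1})$ is bounded, and $QB$ is compact.

Finally, if $\ker Q$ were finite-dimensional, $Q$ would have a continuous linear right inverse. The identity of $F$ would then be compact, which is impossible.
\end{proof}

By a \emph{thick space} we mean a dense subspace $F$ of $s$, equipped with a nuclear Fr\'echet topology finer than the induced one, such that for every continuous seminorm $p$ on $F$ there is $k\in\N$ with
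\[
\inf_{r\in\N}r^kp^*(e_r^*)>0.
\]
The space $s$ itself is thick.

An infinite set $\Lambda\subseteq\N$ will be called \emph{sparse for $F$} if for every continuous seminorm $p$ on $F$ there is $\nu(p)\in\N$ with the following property. For each $n>\nu(p)$ there are vectors $y_r\in F$, $r\in\Lambda$, such that, as $r\to\infty$ in $\Lambda$,
\begin{equation}\label{sparse}
r^ne_r^*(y_r)=1,\qquad p(y_r)\to0,\qquad
\sum_{t\in\Lambda\setminus\{r\}}t^k|e_t^*(Ay_r)|\to0,
\end{equation}
the last relation holding for every $k\in\N$ and every operator $A:F\to s$ which satisfies $|Ax|_0\le p(x)$ on $F$.

\begin{lem}\label{hump}
If $F$ is thick, then every infinite subset of $\N$ contains a set which is sparse for $F$.
\end{lem}

\begin{proof}
Let $(p_l)$ be an increasing fundamental sequence of norms on $F$. By thickness there are $k_l\in\N$, $C_l>0$ and $x_{l,r}\in F$ with
\[
e_r^*(x_{l,r})=1,\qquad p_l(x_{l,r})\le C_lr^{k_l}\quad\ \text{for all}\ l,r\in\N.
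\]
Inside the given set choose inductively an infinite set $\Lambda$ such that, whenever $r<t$ belong to $\Lambda$,
\[
t\ge2^r\quad\text{and}\quad t\ge\max_{l,l'\le r}p_{l'}(x_{l,r}).
\]
Given $p$, take $l$ with $p\le Cp_l$ and set $\nu(p)=k_l$. For $n>k_l$ put $y_r=r^{-n}x_{l,r}$. Then $r^ne_r^*(y_r)=1$ and $p(y_r)=O(1/r)$.

Let $A$ and $k$ be as in the definition. The elements $t<r$ of $\Lambda$ satisfy $t\le\log_2r$. They contribute at most $(\log_2r)^{k+1}p(y_r)$ to the sum in \eqref{sparse}, and this tends to $0$. Next, choose $l'$ and $C'$ with $|Ax|_{k+3}\le C'p_{l'}(x)$. If $r\ge\max\{l,l'\}$ and $t\in\Lambda$, $t>r$, then
\[
t^k|e_t^*(Ay_r)|\le C't^{-3}p_{l'}(x_{l,r})\le C't^{-2}.
\]
So the contribution of these $t$ also tends to $0$.
\end{proof}

For $M\subseteq\N$ and $n\in\N$ we write
\[
\varphi[M,n]=\sum_{r\in M}r^ne_r^*\in s'.
\]
Sparseness will be used in the following form. Let $\Lambda$ be sparse for $F$, let $p\ge|\cdot|_0$ and $n>\nu(p)$, and let $M,M'\subseteq\Lambda$ be disjoint, with $M$ infinite. Let $y_r$, $k$ and $A$ be as in \eqref{sparse}. Applying \eqref{sparse} to $A$ and to the inclusion of $F$ in $s$, we see that, as $r\to\infty$ in $M$,
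\begin{equation}\label{test}
\begin{gathered}
\varphi[M,n](y_r)\to1,\qquad \varphi[M',k](y_r)\to0,\qquad \varphi[M',k](Ay_r)\to0,\\
h(y_r)\to0\quad\text{for every $p$-bounded functional $h$.}
\end{gathered}
\end{equation}

We need one more definition. A set $\mathcal D$ of continuous linear functionals on a Fr\'echet space $Y$ is \emph{determining} if every continuous seminorm on $Y$ is dominated by $\sup_{f\in\mathcal H}|f|$ for some equicontinuous set $\mathcal H$ of scalar multiples of elements of $\mathcal D$. For example, $\{e_r^*:r\in\N\}$ is determining on $s$.

\begin{thm}\label{step}
Let $F$ be thick, let $\Lambda$ be sparse for $F$, let $M_1,M_2,\ldots$ be pairwise disjoint infinite subsets of $\Lambda$, and put $\varphi_n=\varphi[M_n,n]$. Then there is a thick space $F^+\subseteq F$, with continuous and dense inclusion, such that:
\begin{itemize}
\item[\rm(a)] every operator from $F$ to $F^+$ is compact as an operator on $F$,
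\item[\rm(b)] for all continuous seminorms $p_0$ on $F$ and $p$ on $F^+$ there is a continuous seminorm $p_1$ on $F$ such that every $p_0$-bounded $f\in F'$ with $|f|\le p$ on $F^+$ satisfies $|f|\le p_1$ on $F$,
\item[\rm(c)] for every continuous seminorm $p$ on $F^+$ there is a continuous seminorm $p_1$ on $F$ such that every $f\in F'$ which is $p$-bounded on $F^+$ is the sum of a $p_1$-bounded functional and a finite linear combination of the $\varphi_n$,
\item[\rm(d)] the set $\{\varphi_n:n\in\N\}$ is determining on $F^+$, and there is a continuous norm $\norm{\cdot}_1$ on $F^+$ such that every $\varphi_n$ is $\norm{\cdot}_1$-bounded,
\item[\rm(e)] if $T$ is an operator on $F^+$, $p_0$ is a continuous seminorm on $F$, and $c_n\in\C$ are such that $\varphi_nT-c_n\varphi_n$ is $p_0$-bounded on $F^+$ for every $n$, then the sequence $(c_n)$ is eventually constant.
\end{itemize}
\end{thm}

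\begin{proof}
Let $G$ and $Q$ be given by Proposition \ref{cover}. Let $\Psi$ be the closure of the finitely supported functionals on $G$ in the dual norm $\norm{\cdot}$ of $\norm{\cdot}_1$. It is a separable Banach space which separates the points of $G$. Hence the restrictions of its elements to $\ker Q$ form an infinite-dimensional space. Since a proper subspace of $\Psi$ has empty interior, we can choose inductively $\psi_1,\psi_2,\ldots\in\Psi$ such that
\begin{equation}\label{psi}
\begin{gathered}
\{\psi_n:n\in\N\}\ \text{is dense in}\ \Psi,\\
\text{the restrictions}\ \psi_n|_{\ker Q}\ \text{are linearly independent.}
\end{gathered}
\end{equation}
Set
\[
q_n=\varphi_nQ-\psi_n\in G',\qquad H=\bigcap_{n\in\N}\ker q_n.
\]
On $\ker Q$ we have $q_n=-\psi_n$, so the $q_n$ are linearly independent.

Let $\pi\ge\norm{\cdot}_1$ be a continuous seminorm on $G$, and suppose that a finite sum $\sum\alpha_nq_n$ is $\pi$-bounded. Then $\sum\alpha_n\varphi_n$ is $\bar\pi$-bounded on $F$. By \eqref{test} with $p=\bar\pi+|\cdot|_0$ and $M=M_n$, we get $\alpha_n=0$ for every $n>\nu(p)$. Hence (F2) applies, and we obtain the following statement.
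\begin{itemize}
\item[$(*)$] For every continuous seminorm $\pi$ on $G$ there is $\nu\in\N$ such that every $\pi$-bounded functional vanishing on $H$ belongs to $\spn\{q_1,\ldots,q_\nu\}$.
\end{itemize}

If $g\in H$ and $Qg=0$, then $\psi_n(g)=0$ for all $n$, so $g=0$. Thus $Q$ is injective on $H$. We define $F^+=Q(H)$, with the nuclear Fr\'echet topology of $H$, and we identify $F^+$ with $H$ when convenient. Under this identification, $\varphi_n=\psi_n$ on $F^+$.

The inclusion of $F^+$ in $F$ is continuous. If $f\in F'$ vanishes on $F^+$, then $fQ=\sum\alpha_nq_n$ by $(*)$. Restricting to $\ker Q$ shows that all $\alpha_n$ vanish, so $f=0$. Therefore $F^+$ is dense in $F$, and hence in $s$.

Property (a) is immediate from Proposition \ref{cover}.

To prove (b), choose $l$ and $C$ with $p\le C\norm{\cdot}_l$ on $H$, and let $\nu$ correspond in $(*)$ to the seminorm $\norm{\cdot}_l+p_0\circ Q$. By \eqref{psi} there are $\delta_1,\ldots,\delta_\nu\in\ker Q$ biorthogonal to $\psi_1,\ldots,\psi_\nu$. Let $f$ be as in (b). By the Hahn--Banach theorem there is $u\in G'$ with $u=fQ$ on $H$ and $|u|\le C\norm{\cdot}_l$. Then
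\[
fQ-u=\sum_{n\le\nu}\alpha_nq_n,
\]
and evaluation at $\delta_n$ gives $|\alpha_n|=|u(\delta_n)|\le C\norm{\delta_n}_l$. Hence
\[
|fQ|\le\pi:=C\norm{\cdot}_l+C\sum_{n\le\nu}\norm{\delta_n}_l\,|q_n|.
\]
The seminorm $\pi$ does not depend on $f$, so (b) holds with $p_1=\bar\pi$.

Taking $p_0=|\cdot|_0$ in (b), we find that $p^*(e_r^*|_{F^+})\ge p_1^*(e_r^*)$ for all $r$. Since $F$ is thick, so is $F^+$.

For (c), choose again $l$ with $p\le C\norm{\cdot}_l$ on $H$. If $f\in F'$ is $p$-bounded on $F^+$, then $fQ$ agrees on $H$ with a $\norm{\cdot}_l$-bounded functional $u$. By $(*)$, $fQ-u$ is a finite sum $\sum\alpha_nq_n$. Consequently,
\[
\Bigl(f-\sum\alpha_n\varphi_n\Bigr)Q=u-\sum\alpha_n\psi_n
\]
is $\norm{\cdot}_l$-bounded, and we can take for $p_1$ the quotient seminorm of $\norm{\cdot}_l$.

As for (d), every $\psi_n$ is $\norm{\cdot}_1$-bounded. Moreover, $\norm{g}_l$ is the supremum of $|\psi(g)|$ over the finitely supported $\psi$ with $|\psi|\le\norm{\cdot}_l$. Since $\norm{\cdot}_1\le\norm{\cdot}_l$, the density in \eqref{psi} yields
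\[
\norm{g}_l\le\sup\{|\psi_n(g)|: n\in\N,\ |\psi_n|\le2\norm{\cdot}_l\},\quad\ g\in G.
\]
This proves (d).

Finally, let $T$, $p_0$ and $(c_n)$ be as in (e), and choose $l$ and $C$ such that $\norm{Tg}_1\le C\norm{g}_l$ on $H$. Let $\nu$ correspond in $(*)$ to $\norm{\cdot}_l+p_0\circ Q$, and put
\[
Z=\{\delta\in\ker Q:\psi_1(\delta)=\cdots=\psi_\nu(\delta)=0\}.
\]
This space is infinite-dimensional. Let $D$ be the linear map on $\spn\{\psi_n:n\in\N\}$ given by $D\psi_n=c_n\psi_n$. For $\psi$ in this span, the assumption provides a $p_0$-bounded $h\in F'$ with
\[
\psi T=D\psi+hQ\quad\ \text{on}\ H.
\]
Extend $\psi T$ to $u\in G'$ with $|u|\le C\norm{\psi}\,\norm{\cdot}_l$. By $(*)$, the functional $D\psi+hQ-u$ lies in $\spn\{q_1,\ldots,q_\nu\}$, so it vanishes on $Z$. Thus
\[
|(D\psi)(\delta)|=|u(\delta)|\le C\norm{\delta}_l\,\norm{\psi},\quad\ \delta\in Z.
\]
It follows that for each $\delta\in Z$ there is a continuous linear functional $\delta^\sharp$ on $\Psi$ with
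\[
\delta^\sharp(\psi_n)=c_n\psi_n(\delta)\quad\ \text{for all}\ n.
\]
Let $\delta\in Z$ be non-zero, and pick $\eta\in Z$ linearly independent of $\delta$. The identity
\[
\delta^\sharp(\psi)\,\psi(\eta)=\eta^\sharp(\psi)\,\psi(\delta)
\]
holds for $\psi=\psi_n$, and therefore, by density, for all $\psi\in\Psi$. On the hyperplane $\{\psi:\psi(\delta)=0\}$ the product of the linear forms $\delta^\sharp$ and $\psi\mapsto\psi(\eta)$ is thus zero, while the second form does not vanish identically. Hence $\delta^\sharp$ vanishes on this hyperplane, that is, $\delta^\sharp(\psi)=\lambda_\delta\psi(\delta)$ for some $\lambda_\delta\in\C$. Given $n,n'>\nu$, by \eqref{psi} we can choose $\delta\in Z$ with $\psi_n(\delta)=\psi_{n'}(\delta)=1$, and then $c_n=\lambda_\delta=c_{n'}$.
\end{proof}

\section{A space without frequently hypercyclic operators or semigroups}

We now iterate Theorem \ref{step}. Let $F_1=s$, and let $\Lambda_1$ be sparse for $F_1$. Suppose that a thick space $F_i$ and a set $\Lambda_i$ which is sparse for $F_i$ have been defined. Split $\Lambda_i$ into pairwise disjoint infinite sets $M_{i,0},M_{i,1},M_{i,2},\ldots$ and put
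\[
\varphi_{i,n}=\varphi[M_{i,n},n],\quad\ n\ge1.
\]
Let $F_{i+1}=F_i^+$ be the space associated with these functionals by Theorem \ref{step}. By Lemma \ref{hump}, choose a set $\Lambda_{i+1}\subseteq M_{i,0}$ which is sparse for $F_{i+1}$. The construction ensures that, for every $m$,
\begin{equation}\label{disjoint}
\text{the sets $M_{i,n}$, $i\ge m$, $n\ge1$, are pairwise disjoint subsets of $\Lambda_m$.}
\end{equation}
Define
\[
E=\bigcap_{i\in\N}F_i,
\]
with the projective limit topology. Thus every continuous seminorm on $E$ is dominated by a continuous seminorm of some $F_i$. The space $E$ is a nuclear Fr\'echet space with the continuous norm $|\cdot|_0$. By (F3) it is dense in each $F_i$, and in particular it is infinite-dimensional.

\begin{lem}\label{extension}
Let $A$ be an operator from $E$ to a Fr\'echet space $Y$, and let $\mathcal D\subseteq Y'$ be determining. Suppose that there are $i\in\N$ and a continuous seminorm $p_0$ on $F_i$ such that $fA$ is $p_0$-bounded for every $f\in\mathcal D$. Then $A$ extends to an operator from $F_i$ to $Y$.
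\end{lem}

\begin{proof}
Let $q$ be a continuous seminorm on $Y$, and let $\mathcal H$ be an equicontinuous set of multiples of elements of $\mathcal D$ with $q\le\sup_{f\in\mathcal H}|f|$. There are $\theta>i$ and a continuous seminorm $p$ on $F_\theta$ such that $|fA|\le p$ on $E$ for all $f\in\mathcal H$. Each $fA$ extends to a $p_0$-bounded functional on $F_i$, and by density the extension is dominated by $p$ on $F_\theta$.

Apply Theorem \ref{step}(b) successively to $F_{\theta-1},\ldots,F_i$, each time with the restriction of $p_0$. This produces a continuous seminorm $p_1$ on $F_i$ which dominates all these extensions. Hence $q(Ax)\le p_1(x)$ for $x\in E$. The assertion follows because $E$ is dense in $F_i$ and $Y$ is complete.
\end{proof}

\begin{thm}\label{few}
For every operator $T$ on $E$ there are $\lambda\in\C$ and $m\in\N$ such that $T-\lambda I$ extends to an operator $S:F_m\to E$ which is compact as an operator on $F_m$. In particular, $(T-\lambda I)^2$ is a compact operator on $E$.
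\end{thm}

\begin{proof}
Choose $m$ and a continuous seminorm $p_0$ on $F_m$ with $|Tx|_0\le p_0(x)$ on $E$. Then every $e_r^*T$ is $p_0$-bounded. By Lemma \ref{extension}, $T$ extends to an operator $A:F_m\to s$.

Fix $j\ge m$. We first show that there are scalars $c_n$ and a continuous seminorm $p_2$ on $F_m$ such that
\begin{equation}\label{diag}
\varphi_{j,n}T-c_n\varphi_{j,n}\ \text{is $p_2$-bounded on $E$ for every $n$.}
\end{equation}
Let $\norm{\cdot}_1$ be the norm on $F_{j+1}$ from Theorem \ref{step}(d). There are $\theta>j$ and a continuous seminorm $p$ on $F_\theta$ with $\norm{Tx}_1\le p(x)$ on $E$. So each functional $\varphi_{j,n}A\in F_m'$ is $p$-bounded on $E$, and by density on $F_\theta$.

We apply Theorem \ref{step}(c) successively to $F_{\theta-1},\ldots,F_m$. At each step we subtract an element of $s'$, so the remainder stays in $F_m'$. We obtain a continuous seminorm $p_1$ on $F_m$, independent of $n$, and representations
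\begin{equation}\label{repr}
\varphi_{j,n}A=h_n+\sum_{i=m}^{\theta-1}\sum_{k\ge1}\alpha_n(i,k)\,\varphi_{i,k}\quad\ \text{on}\ F_m,
\end{equation}
in which $h_n$ is $p_1$-bounded and, for each $n$, only finitely many coefficients are non-zero. Enlarging $p_1$, we may assume that $|x|_0+|Ax|_0\le p_1(x)$ on $F_m$.

Let $\nu=\nu(p_1)$ be given by the sparseness of $\Lambda_m$ for $F_m$. Consider a pair $(i,k)\ne(j,n)$ in \eqref{repr} with $k>\nu$, and let $y_r\in F_m$ be the vectors in \eqref{sparse} associated with $p_1$ and with the integer $k$. Evaluate \eqref{repr} at $y_r$, and let $r\to\infty$ in $M_{i,k}$. By \eqref{disjoint} and \eqref{test}, the left-hand side tends to $0$, while the right-hand side tends to $\alpha_n(i,k)$. Hence $\alpha_n(i,k)=0$. This gives \eqref{diag} with
\[
c_n=\alpha_n(j,n),\qquad p_2=p_1+\sum_{i=m}^{\theta-1}\sum_{k\le\nu}|\varphi_{i,k}|.
\]

By \eqref{diag}, every $\varphi_{j,n}T$ is bounded with respect to $\norm{\cdot}_1+p_2$, which is a continuous seminorm on $F_{j+1}$. The set $\{\varphi_{j,n}:n\in\N\}$ is determining on $F_{j+1}$, so Lemma \ref{extension} shows that $T$ extends to an operator on $F_{j+1}$. By density, \eqref{diag} remains true on $F_{j+1}$. Since $j\ge m$, the seminorm $p_2$ is continuous on $F_j$. Theorem \ref{step}(e) now yields $\lambda_j\in\C$ such that $c_n=\lambda_j$ for all but finitely many $n$.

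Add to $p_2$ the seminorms $|\varphi_{j,n}|$ for the finitely many exceptional $n$. The result is a continuous seminorm on $F_m$ with respect to which every $\varphi_{j,n}(T-\lambda_jI)$ is bounded. Another application of Lemma \ref{extension} shows that $T-\lambda_jI$ extends to an operator
\[
S_j:F_m\to F_{j+1}.
\]
As $F_{j+1}$ is continuously included in $F_{m+1}$, Theorem \ref{step}(a) implies that $S_j$ is compact as an operator on $F_m$.

This holds for every $j\ge m$. On $F_m$ we have $S_j-S_m=(\lambda_m-\lambda_j)I$, and the identity of $F_m$ is not compact. So all $\lambda_j$ have the same value $\lambda$, and all $S_j$ are the same map $S$. This map is continuous from $F_m$ to every $F_{j+1}$, hence to $E$.

Finally, let $V$ be a neighbourhood of $0$ in $F_m$ such that $S(V)$ is relatively compact in $F_m$. Then $S(S(V\cap E))$ is relatively compact in $E$, so $(T-\lambda I)^2$ is compact.
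\end{proof}

\begin{cor}\label{banach}
For every operator $T$ on $E$ there are a Banach space $X$ in which $E$ is continuously and densely included, a scalar $\lambda$ and a compact operator $K$ on $X$ such that $T=\lambda I+K$ on $E$ and $K^2X\subseteq E$.
\end{cor}

\begin{proof}
Let $\lambda$, $m$ and $S$ be as in Theorem \ref{few}. Let $p$ be a continuous norm on $F_m$ whose unit ball is mapped by $S$ to a relatively compact subset of $F_m$, and let $X$ be the completion of $(F_m,p)$. Then $S$ extends to a compact operator $K:X\to F_m\subseteq X$, and $K^2X\subseteq S(F_m)\subseteq E$.
\end{proof}

We can now settle the existence problem. The count of zeros in the next proof is Shkarin's argument from \cite{Shk}.

\begin{thm}\label{dyn}
The infinite-dimensional nuclear Fr\'echet space $E$ has the following properties:
\begin{itemize}
\item[\rm(1)] For every hypercyclic operator $T$ on $E$ there is a non-empty open set $U\subseteq E$ such that $\#\{n\le N:T^nx\in U\}=o(N)$ for all $x\in E$.
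\item[\rm(2)] For every hypercyclic $C_0$-semigroup $(T_t)_{t\ge0}$ on $E$ there is a non-empty open set $U\subseteq E$ such that $\mu(\{t\le N:T_tx\in U\})=o(N)$ for all $x\in E$.
\item[\rm(3)] No operator and no $C_0$-semigroup on $E$ is frequently hypercyclic, $\mathcal U$-frequently hypercyclic or chaotic.
\end{itemize}
\end{thm}

\begin{proof}
(1) Extend $T$ to the operator $\lambda I+K$ on $X$ given by Corollary \ref{banach}. The extension, which we still call $T$, is hypercyclic, so its adjoint has no eigenvalues (see \cite{GEP}). Every non-zero point of the spectrum of the compact operator $K$ is an eigenvalue of its adjoint. Hence $K$ is quasinilpotent and $\sigma(T)=\{\lambda\}$. Moreover $|\lambda|=1$, since otherwise $\norm{T^n}\to0$ or $\norm{T^{-n}}\to0$. Thus
\[
T=\lambda e^L,\quad\ \text{where}\ L=\log(I+K/\lambda)\ \text{is quasinilpotent.}
\]
Fix a non-zero $f\in X'$. The functionals $f$ and $fT$ are linearly independent and $E$ is dense in $X$, so the open set
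\[
U=\{x\in E:|f(x)|<1<|f(Tx)|\}
\]
is non-empty. For $x\in E$ consider the entire functions
\[
g(z)=f(e^{zL}x),\qquad h(z)=g(z)\,\overline{g(\bar z)}-1.
\]
Since $L$ is quasinilpotent, both have exponential type zero. The function $h$ is real on the real line, and $h(n)=|f(T^nx)|^2-1$. If $T^nx\in U$, then $h(n)<0<h(n+1)$, so $h$ is not identically zero and has a zero in $\mathopen{]}n,n+1\mathclose{[}$. By Jensen's formula, a non-zero entire function of exponential type zero has $o(N)$ zeros in the disc $|z|\le N$. This proves (1).

(2) By \cite{CMP}, $T_1$ is hypercyclic. Let $U$ be the set given by (1) for $T_1$. For $x\in E$ and $N\in\N$,
\[
\frac1N\,\mu(\{t\le N:T_tx\in U\})=\int_0^1\frac1N\,\#\{0\le n<N:T_1^n(T_\tau x)\in U\}\,d\tau,
\]
and the integral tends to $0$ by dominated convergence.

(3) Each of the three properties implies hypercyclicity. It also implies that every non-empty open set is visited with positive upper density by some orbit; in the chaotic case, take the orbit of a periodic point lying in the set. This contradicts (1) or (2).
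\end{proof}

The space $E$ also shares several structural properties with the Banach spaces of \cite{GM,AH}.

\begin{cor}
The following assertions hold:
\begin{itemize}
\item[\rm(1)] $E$ is not the topological direct sum of two infinite-dimensional subspaces.
\item[\rm(2)] $E$ is not isomorphic to any of its proper closed subspaces.
\item[\rm(3)] Every operator on $E$ has a non-trivial closed invariant subspace.
\end{itemize}
\end{cor}

\begin{proof}
Let $T$ be an operator on $E$, and let $X$, $\lambda$ and $K$ be as in Corollary \ref{banach}.

(1) If $T$ is a projection, then $(\lambda^2-\lambda)I$ is compact on $X$, so $\lambda\in\{0,1\}$. Hence $T$ or $I-T$ extends to a compact projection on $X$, which has finite rank.

(2) Suppose that $T$ is an isomorphism onto its range. Then $T^2$ is not compact, so $\lambda\ne0$ by Theorem \ref{few}. The kernel of $\lambda I+K$ lies in $K^2X\subseteq E$, hence it is trivial, and $\lambda I+K$ maps $X$ onto $X$. If $y\in E$ and $\lambda x+Kx=y$, then $\lambda^2x=\lambda y-Ky+K^2x\in E$. Thus $T$ maps $E$ onto $E$.

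(3) We may assume that $T$ has no eigenvectors. Then $E\cap\ker K^2=\{0\}$, so $X/\ker K^2$ is infinite-dimensional. By the Aronszajn--Smith theorem \cite{AS}, the compact operator induced by $K$ on this quotient has a non-trivial closed invariant subspace. Its preimage is a closed $K$-invariant subspace $Y$ with $\ker K^2\subsetneq Y\subsetneq X$. The subspace $Y\cap E$ is closed in $E$ and invariant under $T$. It contains $K^2Y\ne\{0\}$, and it differs from $E$ because $E$ is dense in $X$.
\end{proof}

\begin{rem}
By \cite{DFGP} and Theorem \ref{dyn}, $E$ has no basis. In fact it fails the bounded approximation property. Suppose that $(A_k)$ is an equicontinuous sequence of finite rank operators converging pointwise to the identity. Then $|A_kx|_0\le p_0(x)$ for all $k$, where $p_0$ is a continuous seminorm on some $F_m$. Since $|\cdot|_0$ is a norm on the finite-dimensional range of $A_k$, the functional $fA_k$ is $p_0$-bounded for every $f\in E'$. Given a continuous seminorm $q$ on $E$, the proof of Lemma \ref{extension} then yields a continuous seminorm $p_1$ on $F_m$ with $q(A_kx)\le p_1(x)$ for all $k$, and so $q\le p_1$. Hence the identity extends to an operator from $F_m$ to $E$, contrary to Theorem \ref{step}(a).
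\end{rem}

\begin{rem}
Bonet \cite{Bo} also asked for a non-normable Fr\'echet space on which every operator is a multiple of the identity plus an operator mapping a neighbourhood of $0$ to a bounded set. Theorem \ref{few} gives this property for the square of the remainder only. That is enough for the dynamical problem, but it does not decide the question as stated.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} S. I. Ansari, \emph{Existence of hypercyclic operators on topological vector spaces}, J. Funct. Anal. 148 (1997), 384--390.

\bibitem{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem{AS} N. Aronszajn and K. T. Smith, \emph{Invariant subspaces of completely continuous operators}, Ann. of Math. 60 (1954), 345--350.

\bibitem{BaGr} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. 211 (2007), 766--793.

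\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{Be} L. Bernal-Gonz\'alez, \emph{On hypercyclic operators on Banach spaces}, Proc. Amer. Math. Soc. 127 (1999), 1003--1010.

\bibitem{Bo} J. Bonet, \emph{A problem on the structure of Fr\'echet spaces}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. 104 (2010), 427--434.

\bibitem{BMP} J. Bonet, F. Mart\'{\i}nez-Gim\'enez and A. Peris, \emph{A Banach space which admits no chaotic operator}, Bull. London Math. Soc. 33 (2001), 196--198.

\bibitem{BP} J. Bonet and A. Peris, \emph{Hypercyclic operators on non-normable Fr\'echet spaces}, J. Funct. Anal. 159 (1998), 587--595.

\bibitem{Bou} N. Bourbaki, \emph{General Topology, Chapters 1--4}, Springer, Berlin, 1989.

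\bibitem{CMP} J. A. Conejero, V. M\"uller and A. Peris, \emph{Hypercyclic behaviour of operators in a hypercyclic $C_0$-semigroup}, J. Funct. Anal. 244 (2007), 342--348.

\bibitem{DFGP} M. de la Rosa, L. Frerick, S. Grivaux and A. Peris, \emph{Frequent hypercyclicity, chaos, and unconditional Schauder decompositions}, Israel J. Math. 190 (2012), 389--399.

\bibitem{Du} E. Dubinsky, \emph{Nuclear Fr\'echet spaces without the bounded approximation property}, Studia Math. 71 (1981), 85--105.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear Chaos}, Universitext, Springer, London, 2011.

\bibitem{MM} E. M. Mangino and M. Murillo-Arcila, \emph{Frequently hypercyclic translation semigroups}, Studia Math. 227 (2015), 219--238; arXiv:1407.4637.

\bibitem{MV} R. Meise and D. Vogt, \emph{Introduction to Functional Analysis}, Clarendon Press, Oxford, 1997.

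\bibitem{Shk} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.

\bibitem{Vo} D. Vogt, \emph{An example of a nuclear Fr\'echet space without the bounded approximation property}, Math. Z. 182 (1983), 265--267.

\bibitem{Wa} M. J. Wagner, \emph{Jeder nukleare $(F)$-Raum ist Quotient eines nuklearen K\"othe-Raumes}, Arch. Math. (Basel) 41 (1983), 169--175.

\end{thebibliography}

\end{document}
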